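\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
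\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rad}{rad}

\title[The unipotent block beyond the Schur algebra]{The unipotent block of $p$-adic $GL_n$ beyond the affine Schur algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In positive characteristic different from $p$, the unipotent block of a $p$-adic general linear group has a finite filtration whose lowest layer is governed by the affine Schur algebra. We determine the generators of all higher layers. The answer depends only on cuspidal supports and on simple modules for symmetric groups. As a consequence we obtain the exact length of the filtration, and we express all first extension groups between irreducible representations in the block through those of the Schur algebra. This settles, in a corrected form, an expectation of Miemietz and Stroppel. The same results hold for finite general linear groups in every non-defining characteristic. We illustrate them for $\GL_2(\Q_5)$ and $\GL_4(\Q_{17})$ in characteristic $3$.
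\end{abstract}
\maketitle

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\section{Introduction}

This paper is concerned with the part of the modular representation theory of general linear groups which Schur algebras do not see. Let $E$ be a finite extension of $\Q_p$ with residue field $\F_q$, and let $\FF$ be an algebraically closed field of characteristic $\ell>0$ with $\ell\neq p$. We study the {\it unipotent block} $\cB$ of smooth $\FF$-representations of $G=\GL_n(E)$. By work of Chinello and Dat \cite{Chi}, \cite{Dat18}, every block of $G$ is equivalent to the unipotent block of a product of general linear groups, so this is the essential case.

Over the complex numbers, $\cB$ is the module category of an affine Hecke algebra. In characteristic $\ell$ one has only an approximation, due to Vign\'eras \cite{V03}. Let $I$ be an Iwahori subgroup and let $\cI$ be the annihilator of $\FF[I\backslash G]$ in the global Hecke algebra $\cH$. The representations in $\cB$ killed by $\cI^j$ form a finite filtration
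\[
\cB^1\subseteq\cB^2\subseteq\cdots\subseteq\cB,
\]
and $\cB^1$ is the module category of the {\it affine Schur algebra}. Miemietz and Stroppel \cite{MS} identified the completions of this algebra with completed quiver Schur algebras, with the aim of understanding extensions between irreducible representations. For this one has to know what is lost in passing from $\cB$ to $\cB^1$. They expected that the two categories differ only by self-extensions which depend on the cuspidal support. The same question arises for $G=\GL_n(\F_q)$, where $\cB^1$ is the module category of the $q$-Schur algebra \cite{DJ}, \cite{Tak}. We answer it in both cases, for all $n$, $q$ and $\ell$.

Let $e\geq 1$ be the order of $q$ modulo $\ell$, let $\ell^a$ be the exact power of $\ell$ dividing $q^e-1$, and put $b=(\ell^a-1)/e$. Call a cuspidal representation $\rho$ in the unipotent block of $\GL_d$ {\it non-banal} if $e$ divides $d$. Every irreducible representation in $\cB$ is a parabolically induced product
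\[
\pi\;=\;\pi_0\times\prod_{\rho\text{ non-banal}}\pi_\rho(D_\rho).
\]
Here the cuspidal support of $\pi_0$ contains no non-banal representation, the cuspidal support of $\pi_\rho(D_\rho)$ consists of $m_\rho$ copies of $\rho$, and $D_\rho$ is a simple module for the symmetric group $\fS_{m_\rho}$.

The layers of the filtration are controlled by the bimodules $\cI^j/\cI^{j+1}$. Their generators are recorded by the spaces $\Hom_G(\cI^j\otimes_\cH\pi,\pi')$ for irreducible $\pi$ and $\pi'$.

{\bf Main result:} The Layer Theorem (Theorem~\ref{LayerTheorem}) computes all these spaces. They vanish unless $\pi$ and $\pi'$ have the same cuspidal support and $\pi_0\cong\pi_0'$. In that case there is an isomorphism of graded vector spaces
\[
\bigoplus_{j\geq0}\Hom_G(\cI^j\otimes_\cH\pi,\pi')\;\cong\;\bigotimes_\rho\Hom_{\fS_{m_\rho}}\Big(\big(\FF[t]/(t^{b+1})\big)^{\otimes m_\rho}\otimes D_\rho,\;D'_\rho\Big).
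\]
(If $\ell=2$ and $q\equiv3\bmod 4$, then $b$ has to be replaced by the explicit integer $b(\rho)$ from Proposition~\ref{valueofb}.) So each non-banal member of the cuspidal support contributes one truncated polynomial variable, and nothing else contributes.

The first consequence is the length of the filtration. Apart from the case just mentioned, $\cB^j=\cB$ if and only if $j>b\lfloor n/e\rfloor$, see Corollary~\ref{length}.

The second consequence is the Extension Theorem (Theorem~\ref{ExtTheorem}). Let $\sN(\pi,\pi')$ be the degree one part of the formula above. It is a sum of spaces $\Hom_{\fS_{m_\rho-1}}(D_\rho,D'_\rho)$. Unless $\ell$ is odd and $q$ is a primitive root modulo $\ell^2$, there is an exact sequence
\[
0\longrightarrow\Ext^1_{\cB^1}(\pi,\pi')\longrightarrow\Ext^1_G(\pi,\pi')\longrightarrow\sN(\pi,\pi')\longrightarrow0 .
\]
In the remaining case the two $\Ext^1$-groups agree, and $\sN(\pi,\pi')$ is instead the kernel of the comparison map on $\Ext^2$. The expectation of \cite{MS} is therefore right in that the difference is governed by the cuspidal support, but it needs two corrections. For $n\geq 2e$ there are in general new extensions between non-isomorphic representations. For primitive roots, which include the example $\GL_2(\Q_5)$ with $\ell=3$ treated in \cite{MS}, there are no new extensions between irreducible representations at all. For $\GL_n(\F_q)$ we also obtain the dimension of the space of self-extensions of every simple module in $\cB$, see Corollary~\ref{finiteself}.

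The proof has two parts. We show that the functors $\cI^j\otimes_\cH-$ commute with parabolic induction and restriction, which reduces the problem to cuspidal representations of finite groups. These are then analysed inside the endomorphism ring of the Gelfand--Graev representation. Here the main point is that the exponent $b$ is the same for all the cuspidal representations of $\GL_{e\ell^r}(\F_q)$, although their deformation rings have different ranks.

We use the description of this endomorphism ring due to Helm and Helm--Moss \cite{Helm}, \cite{HM}, see also \cite{LS}. For $\ell>n$ it was computed in the cuspidal case by Paige \cite{Paige}. Proposition~\ref{defring} is parallel to results of Hutchinson and Strickland \cite{HS} on the Morava $E$-theory of $\GL_n(\F_q)$ modulo transfers. Lemma~\ref{B1}~(i) is essentially due to Berry \cite{Berry}, who showed that $\cB^1$ generates the bounded derived category of $\cB$.

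For finite groups with $\ell\nmid q-1$, the comparison with the $q$-Schur algebra goes back to Cline, Parshall and Scott \cite{CPS}, who treated cohomology in low degrees. It was extended by Shalotenko \cite{Sha} to extensions involving the principal series, and by Deturck \cite{Det} to higher degrees. For $p$-adic groups, extensions between supercuspidal representations were studied by Drevon and S\'echerre \cite{DS}. We know of no earlier determination of the correction term $\sN(\pi,\pi')$ for general $\pi$ and $\pi'$, or of the higher layers.

We do not compute the extension groups of the Schur algebra itself, for which \cite{MS} provides a graded model. Nor do we give a presentation of $\cB$ or compare extension groups in degrees above two.

\section{Preliminaries}

We keep $E$, $q$, $\FF$, $\ell$, $e$, $a$ and $b$ from the introduction. Note that $b$ is an integer, because $e$ divides $\ell-1$. Two situations need a name. We say that $q$ is {\it primitive} if $\ell$ is odd and $q$ is a primitive root modulo $\ell^2$, that is, $e=\ell-1$ and $a=1$. We say that we are in the {\it dyadic case} if $\ell=2$ and $q\equiv3\bmod4$. Then $2^\beta\geq4$ denotes the exact power of $2$ dividing $q+1$.

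\subsection{The unipotent block}
We treat two cases side by side. In the {\it $p$-adic case} $G_n=\GL_n(E)$ and $I$ is the standard Iwahori subgroup. In the {\it finite case} $G_n=\GL_n(\F_q)$ and $I$ is the upper triangular Borel subgroup. The letter $G$ denotes a finite product of groups $G_n$. Levi subgroups are always standard.

Let $\cH$ be the convolution algebra of locally constant compactly supported $\FF$-valued functions on $G$, and let $\cI$ be the annihilator of $\FF[I\backslash G]$. The category $\cB=\cB(G)$ consists of the smooth representations all of whose irreducible subquotients occur in $\FF[I\backslash G]$. It is a direct factor of the category of smooth representations, \cite{V98}, \cite{V03}. Let $\cB^j\subseteq\cB$ be the full subcategory of representations killed by $\cI^j$. Every irreducible object of $\cB$ lies in $\cB^1$.

For a Levi subgroup $L$ we write $\bi_L$ and $\br_L$ for normalised parabolic induction and restriction, and $\br^-_L$ for restriction along the opposite parabolic subgroup. As usual, $V\times V'=\bi_L(V\boxtimes V')$. In the $p$-adic case let $K$ be the standard maximal compact subgroup, $K_1$ its pro-$p$ radical and $\ov G=K/K_1$, and put $\ov V=V^{K_1}$. We use the geometric lemma (in the finite case, the Mackey formula) and the following standard facts, see \cite{V96}, \cite{V03}, \cite{Dat09}, \cite{MiSb}, \cite{HL}.

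\begin{enumerate}[(F1)]
\item The functors $\br_L$, $\bi_L$, $\br^-_L$ are exact and preserve the unipotent blocks, and each is left adjoint to the next. In the finite case $\br^-_L\cong\br_L$.
\item The functor $V\mapsto\ov V$ from $\cB(G)$ to $\cB(\ov G)$ is exact and faithful, with left adjoint the compact induction $\ind_K^G$. Every $V\in\cB(G)$ is generated by $\ov V$. There are natural isomorphisms $\ov{\bi_LV}\cong\bi_{\ov L}\ov V$ and $\ov{\br_LV}\cong\br_{\ov L}\ov V\cong\ov{\br^-_LV}$.
\item For $W\in\cB(\ov G)$, the $K_1$-invariants of $\ind_K^GW$ are a direct sum of modules $\bi_{\ov L}\br_{\ov L}W$, one of which is $W$. For smooth induction one obtains the corresponding product.
\end{enumerate}

\begin{lemma}\label{B1}
\begin{enumerate}[i.)]
\item In the $p$-adic case, $V\in\cB(G)$ lies in $\cB^1(G)$ if and only if $\ov V\in\cB^1(\ov G)$.
\item The functors $\br_L$, $\bi_L$ and $\br_L^-$ preserve $\cB^1$.
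\end{enumerate}
\end{lemma}
\proof
In the finite case $\cH/\cI$ embeds into a direct sum of copies of $\FF[I\backslash G]$, so $\cB^1$ consists of the subquotients of such sums. Then (ii) follows from the Mackey formula.

In the $p$-adic case $\FF[I\backslash G]$ is compactly induced from the corresponding module of $\ov G$. If $\ov V\in\cB^1(\ov G)$, then $V$ is a quotient of $\ind_K^G\ov V$, hence a subquotient of a sum of copies of $\FF[I\backslash G]$. Conversely, by (F3) and the finite case, the $K_1$-invariants of $\FF[I\backslash G]$ lie in $\cB^1(\ov G)$. So the ideal $\cI$ of $\ov G$, viewed as a space of functions on $K$, is contained in the ideal $\cI$ of $G$. This proves (i), and (ii) follows from (i) and (F2).
\endproof

\subsection{The layer functors}

\begin{definition}
The {\it $j$th layer functor} is the right exact functor
\[
\Theta_j\colon\cB^1\to\cB^1,\qquad V\mapsto\cI^j\otimes_\cH V=(\cI^j/\cI^{j+1})\otimes_\cH V .
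\]
We put $\Theta=\bigoplus_{j\geq0}\Theta_j$.
\end{definition}

If $P'\to P\to V\to0$ is a projective presentation in $\cB$, then $\Theta_jV$ is the cokernel of $\cI^jP'\to\cI^jP$.

\begin{proposition}\label{commute}
\begin{enumerate}[i.)]
\item Let $\Phi$ be one of the functors $\bi_L$, $\br_L$, $\ind_K^G$ and $V\mapsto\ov V$. Then $\Phi(\cI^jV)=\cI^j\Phi(V)$ for all $V\in\cB$. These equalities induce natural isomorphisms $\Phi\Theta_j\cong\Theta_j\Phi$.
\item For a product of two groups we have $\cI^j(V\boxtimes V')=\sum_i\cI^iV\boxtimes\cI^{j-i}V'$, and $\Theta(V\boxtimes V')\cong\Theta V\boxtimes\Theta V'$ for $V,V'$ in $\cB^1$.
\end{enumerate}
\end{proposition}
\proof
In each case $\Phi$ is exact and has an exact right adjoint $\Psi$. (For $V\mapsto\ov V$ it is the component in $\cB$ of smooth induction.) Both $\Phi$ and $\Psi$ preserve $\cB^1$, by Lemma~\ref{B1} and (F3). For $W\in\cB^1$ we obtain
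\[
\Hom(\Phi V,W)=\Hom(V,\Psi W)=\Hom(V/\cI V,\Psi W)=\Hom(\Phi(V/\cI V),W).
\]
So $\Phi(V/\cI V)$ is the largest quotient of $\Phi V$ in $\cB^1$, which means $\Phi(\cI V)=\cI\Phi V$. Now iterate. Since $\Phi$ preserves projectives, (i) follows.

The annihilator of $\FF[I\backslash G]\boxtimes\FF[I'\backslash G']$ is $\cI\otimes\cH'+\cH\otimes\cI'$, and this gives (ii).
\endproof

Let $X$ be an extension of $V$ by $V'$, where $V,V'\in\cB^1$. The action of $\cI$ on $X$ defines a map $\omega(X)\colon\Theta_1V\to V'$, which vanishes if and only if $X\in\cB^1$. It is natural in $X$ and compatible with the isomorphisms of Proposition~\ref{commute}. Since $\Tor_1^\cH(\cH/\cI,V)=\Theta_1V$, the change of rings spectral sequence gives an exact sequence
\begin{equation}\label{fiveterm}
\begin{split}
0\to\Ext^1_{\cB^1}(V,V')\to\Ext^1_G(V,V')&\xrightarrow{\;\omega\;}\Hom_G(\Theta_1V,V')\\
&\to\Ext^2_{\cB^1}(V,V')\to\Ext^2_G(V,V').
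\end{split}
\end{equation}

\section{Endomorphisms of the Gelfand--Graev representation}\label{secGG}

In this section and the next we are in the finite case. Our goal here is to describe the category of cuspidal modules. Let $\cO$ be the ring of Witt vectors of $\FF$ and $\cK$ an algebraic closure of its field of fractions. A tilde indicates an object defined over $\cO$, and we drop it to denote the reduction modulo $\ell$.

\subsection{A ring of class functions}
Let $\wt\Gamma=\wt\Gamma_G$ be the unipotent component of the Gelfand--Graev module of $G$ over $\cO$. It is projective, and $\br_L\wt\Gamma\cong\wt\Gamma_L$. We put $\wt Z=\wt Z_G=\End(\wt\Gamma)$, so that $Z=\End(\Gamma)$.

We fix an embedding $\ov\F_q^\times\to\cK^\times$. A conjugacy class $s$ of $\ell$-elements of $G_n$ is then given by the multiset $\{\zeta_1,\dots,\zeta_n\}\subset\cK^\times$ of its eigenvalues. The module $\cK\otimes\wt\Gamma$ is the direct sum of pairwise non-isomorphic irreducible modules $\St_s$ indexed by these classes, and $\St_1$ is the Steinberg module. Moreover $\br_L\St_s$ is the sum of the $\St_{s'}$ for the classes $s'$ of $L$ contained in $s$. Hence $\wt Z$ is a ring of $\cK$-valued functions on the classes of $\ell$-elements, and the map $\wt Z\to\wt Z_L$ induced by $\br_L$ is restriction of functions.

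\begin{theorem}[\cite{Helm}, \cite{HM}, \cite{LS}]\label{HelmMoss}
For $G=G_n$, the $\cO$-algebra $\wt Z$ is generated by the elementary symmetric functions in $\zeta_1,\dots,\zeta_n$. Equivalently, it is spanned over $\cO$ by the restrictions to $\ell$-elements of the Brauer characters of $\ov\F_qG$-modules.
\end{theorem}

From now on $G=G_n$. Put $x_i=1-\zeta_i$, let $c_j\in\wt Z$ be the $j$th elementary symmetric function in the $x_i$, and abbreviate $c=c_n$. The ideal $\fc=(c_1,\dots,c_n)$ consists of the functions vanishing at $s=1$. The ring $\wt Z$ is local with maximal ideal $(\ell)+\fc$, so $\Gamma$ is indecomposable. The same applies to Levi subgroups, for which $\wt Z_L$ is the tensor product of the rings attached to the factors. We write $\fm$ and $\fm_L$ for the maximal ideals of $Z$ and $Z_L$.

\subsection{Transfer maps}
Let $P$ be the standard parabolic subgroup with Levi factor $L$. The adjunctions give maps $\eta_L\colon\wt\Gamma\to\bi_L\wt\Gamma_L$ and $\epsilon_L\colon\bi_L\wt\Gamma_L\to\wt\Gamma$. All maps between these two modules are of the form $\bi_L(y)\eta_L$, respectively $\epsilon_L\bi_L(y)$, with $y\in\wt Z_L$. We compare two $\wt Z$-linear maps $\wt Z_L\to\wt Z$, namely
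\[
\tr_L(y)=\epsilon_L\,\bi_L(y)\,\eta_L\qquad\text{and}\qquad\Ind_L(y)(s)=\sum_{\mathcal F}y\big(s|_{\operatorname{gr}\mathcal F}\big),
\]
where $\mathcal F$ runs over the $s$-stable flags in $\F_q^n$ of the type given by $L$. The second map is inflation to $P$ followed by induction of Brauer characters, so it takes values in $\wt Z$ by Theorem~\ref{HelmMoss}. It is transitive. As $s$ is semisimple, it does not depend on the order of the factors of $L$.

\begin{lemma}\label{transfers}
There is a unit $u\in\wt Z_L$ such that $\Ind_L(y)=\tr_L(uy)$ for all $y$.
\end{lemma}
\proof
Since $\cO G$ is a symmetric algebra, there is a symmetrising form $\tau$ on $\wt Z$ such that $(f,g)\mapsto\tau(fg)$ is a perfect pairing between $\Hom(\bi_L\wt\Gamma_L,\wt\Gamma)$ and $\Hom(\wt\Gamma,\bi_L\wt\Gamma_L)\cong\wt Z_L$. Hence every $\wt Z$-linear map from the latter space to $\wt Z$ is composition with some $f=\epsilon_L\bi_L(u)$. This gives $u$, and it remains to evaluate at $s=1$.

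The endomorphism $\epsilon_L\eta_L$ is the action of the sum of the conjugates $ge_Pg^{-1}$, $g\in G/P$, where $e_P$ is the averaging idempotent of the unipotent radical of $P$. Taking traces shows that it acts on $\St_1$ by $[G:P]\dim(\br_L\St_1)/\dim\St_1$. This is $[G:P]$ times a power of $q$. On the other hand $\Ind_L(1)(1)=[G:P]$. So $u(1)$ is a power of $q$, and $u$ is a unit.
\endproof

\begin{lemma}\label{HL}
Let $0<j<n$ and $L=G_j\times G_{n-j}$. Then
\[
\Ind_L(x_1\cdots x_j)\equiv q^{j(n-j)}c_j\mod (c_{j+1},\dots,c_n)+\fc^2 .
\]
\end{lemma}
\proof
Consider the Grassmannian of $j$-planes in $\ov\F_q^{\,n}$, with tautological subbundle $\mathcal A$ and quotient bundle $\mathcal Q$. Its $\F_q$-points form the zero scheme of the natural map $\mathrm{Fr}^*\mathcal A\to\mathcal Q$, which is a $G$-invariant transversal section of $\mathcal{H}om(\mathrm{Fr}^*\mathcal A,\mathcal Q)$. Tensor the Koszul complex of this section with the homogeneous bundle attached to a rational representation of $\GL_j\times\GL_{n-j}$ with character $y$, and take Euler characteristics. Weyl's character formula gives
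\[
\Ind_L(y)=\sum_{|A|=j}y(\zeta_A,\zeta_{A^c})\prod_{i\in A,\;k\notin A}\frac{\zeta_k-\zeta_i^q}{\zeta_k-\zeta_i},
\]
where $A$ runs over subsets of $\{1,\dots,n\}$ and the right hand side is read as a symmetric Laurent polynomial. By linearity this holds for $y=x_1\cdots x_j$. In that case we get a symmetric polynomial in the $x_i$ with integer coefficients, whose homogeneous component of lowest degree is
\[
\sum_{|A|=j}\;\prod_{i\in A}x_i\prod_{i\in A,\;k\notin A}\frac{qx_i-x_k}{x_i-x_k}.
\]
This is $q^{j(n-j)}$ times the Hall--Littlewood polynomial $P_{(1^j)}(x;q^{-1})$, which equals $c_j$ by \cite[III (2.8)]{Mac}. The components of degree larger than $j$ lie in $(c_{j+1},\dots,c_n)+\fc^2$.
\endproof

\subsection{Cuspidal modules}\label{seccusp}
A module is {\it cuspidal} if it is killed by $\br_L$ for all proper $L$. There is a cuspidal simple module in $\cB(G_n)$ if and only if $n=1$ or $n=e\ell^r$ with $r\geq0$. It is then unique, and it is a quotient of $\Gamma$, see \cite{James}, \cite{BDK}. Assume that $n$ is of this form and denote the module by $\rho$. Thus $\Gamma$ is the projective cover of $\rho$.

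Let $U\subseteq\Gamma$ be the sum of the images of the $\epsilon_L$ for proper $L$. Then $\Gamma/U$ is the largest cuspidal quotient of $\Gamma$, so it is a projective generator of the category of cuspidal modules in $\cB$. By Lemma~\ref{transfers} its endomorphism ring is the reduction $R$ of
\[
\wt R=\wt Z/\wt J,\qquad\text{where }\wt J=\sum_{L\neq G}\Ind_L(\wt Z_L).
\]
Hence $\Hom(\Gamma,-)$ is an equivalence between cuspidal modules in $\cB$ and $R$-modules.

The common zeros of $\wt J$ are the {\it irreducible} classes $s$, that is, those with irreducible characteristic polynomial. So the rank of $\wt R$ over $\cO$ is the number $\mu_n$ of irreducible classes of $\ell$-elements. Counting roots of unity gives $\mu_1=\ell^a$ if $e=1$, and $\mu_e=b$ if $e>1$. For $r\geq1$ it gives
\begin{equation}\label{mu}
\mu_{e\ell^r}=\begin{cases}(\ell^a-\ell^{a-1})/e&\text{outside the dyadic case,}\\ 2^\beta-1&\text{in the dyadic case, if $r=1$,}\\ 2^{\beta-1}&\text{in the dyadic case, if $r\geq2$.}\end{cases}
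\end{equation}

\begin{proposition}\label{defring}
Let $n=e\ell^r$.
\begin{enumerate}[i.)]
\item The $\cO$-algebra $\wt R$ is generated by $c$.
\item Suppose that some parabolic subgroup has index divisible by $\ell$ exactly once. Then $\wt R$ is a discrete valuation ring with uniformiser $c$, and $\ell\wt R=c^{\mu_n}\wt R$.
\item If $q$ is primitive, then $R=\FF$. Otherwise $R$ has $\FF[c]/(c^2)$ as a quotient.
\end{enumerate}
\end{proposition}
\proof
By Lemma~\ref{HL} we have $\fc\wt R=c\wt R+\fc^2\wt R$. So $\fc\wt R=c\wt R$ by Nakayama's lemma, and (i) follows.

In (ii), the element $\Ind_L(1)\in\wt J$ is congruent to $[G:P]$ modulo $\fc$, and hence $\ell\in c\wt R$. So the maximal ideal of $\wt R$ is generated by $c$. Since $\wt R$ has positive rank, it is a discrete valuation ring, free of rank $\mu_n$ over $\cO$. This proves (ii).

If $q$ is not primitive, then $\mu_n\geq2$, so $\dim R\geq2$ and we use (i). If $q$ is primitive, then $\mu_n=1$. In this case (ii) applies: for $r=0$ take $L=G_1\times G_{e-1}$, and for $r\geq1$ see \eqref{index} below.
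\endproof

For $r\geq1$ let $M=G_{n/\ell}^{\;\ell}$, with standard parabolic subgroup $P_M$. Outside the dyadic case $v_\ell(q^{ej}-1)=a+v_\ell(j)$. In the dyadic case $v_2(q^j-1)$ equals $1$ for odd $j$ and $\beta+v_2(j)$ for even $j$. Therefore
\begin{equation}\label{index}
v_\ell\big([G:P_M]\big)=v_\ell\big(\ell^r!\,/\,(\ell^{r-1}!)^\ell\big)=1,
\end{equation}
unless we are in the dyadic case and $r=1$.

\section{The layers over a cuspidal representation}\label{seclayers}

We keep the notation of Section~\ref{seccusp} and compute $\Theta(\rho)$.

\subsection{A filtration of $Z$}
For every Levi subgroup $L$, including $G$, we define ideals
\[
F^j_L=\Hom(\Gamma_L,\cI^j\Gamma_L)\subseteq Z_L,\qquad F^j=F^j_G,\qquad J^j=\sum_{L\neq G}\Ind_L(F^j_L)\subseteq Z .
\]
Clearly $F_L^iF_L^j\subseteq F_L^{i+j}$. By Proposition~\ref{commute}, restriction respects these filtrations, and the filtration of $Z_L$ is the tensor product of those of its factors.

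The space $\Hom(\Gamma_L,\FF[I\backslash L])$ is one-dimensional, by adjunction. So $\fm_L$ kills $\Hom(\Gamma_L,V)$ for every $V\in\cB^1$, and this space is non-zero for some $V$. Taking $V=\Gamma_L/\cI\Gamma_L$ we find
\begin{equation}\label{F1}
F^1_L=\fm_L .
\end{equation}
Next, $\cI^jU=\sum_{L\neq G}\epsilon_L(\bi_L\cI^j\Gamma_L)$ by Proposition~\ref{commute}. Projectivity of $\Gamma$ and Lemma~\ref{transfers} then give
\begin{equation}\label{Jj}
\Hom(\Gamma,\cI^jU)=J^j .
\end{equation}
Finally, $c\,\epsilon_L=\epsilon_L\,\bi_L(c|_L)$ and $c|_L\in F^1_L$, so that $c\,\cI^jU\subseteq\cI^{j+1}U$ and $cJ^j\subseteq J^{j+1}$.

\begin{definition}
Let $b(\rho)$ be the largest integer $j\geq0$ with $c^j\notin J^j$. We put $\sP_\rho=\FF[t]/(t^{b(\rho)+1})$, with $t$ in degree one.
\end{definition}

This makes sense because $c\in Z$ is nilpotent and $1\notin J^0$.

\begin{proposition}\label{cusplayers}
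We have $F^j=c^jZ+J^j$ for all $j$. The composite
\[
\Gamma\xrightarrow{\;c^j\;}\cI^j\Gamma\longrightarrow\Theta_j(\rho)
\]
induces an isomorphism $\rho\cong\Theta_j(\rho)$ if $j\leq b(\rho)$, and $\Theta_j(\rho)=0$ otherwise. Hence $\Theta(\rho)\cong\rho\otimes\sP_\rho$.
\end{proposition}
\proof
We claim that
\begin{equation}\label{generated}
\cI^j\Gamma=c^j\Gamma+\cI^jU .
\end{equation}
First let $j=1$. For proper $L$ we have $\br_LU=\br_L\Gamma$, hence $\br_L(\cI U)=\br_L(\cI\Gamma)$. So $\cI\Gamma/(c\Gamma+\cI U)$ is cuspidal. By \eqref{F1} and \eqref{Jj} it corresponds to the $R$-module $\fm/(cZ+J^1)$. This module is zero by Lemma~\ref{HL} and Nakayama's lemma, since $x_1\cdots x_j\in\fm_L$. The general case follows by induction, because
\[
\cI^{j+1}\Gamma=c^j\cI\Gamma+\cI^{j+1}U=c^{j+1}\Gamma+c^j\cI U+\cI^{j+1}U
\]
and $c^j\cI U\subseteq\cI^{j+1}U$. Applying $\Hom(\Gamma,-)$ to \eqref{generated} gives the first assertion.

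By \eqref{generated}, the module $Q=\cI^j\Gamma/\cI^jU$ is a quotient of $\Gamma/U$ via $c^j$. By \eqref{Jj} it is zero if and only if $c^j\in J^j$, that is, $j>b(\rho)$. As $R$ is generated by $c$, we have $\rad\Gamma=U+c\Gamma$. Therefore $\Theta_j(\rho)=\cI^j\Gamma/\cI^j\rad\Gamma=Q/cQ$, and this is $\rho$ whenever $Q\neq0$.
\endproof

\subsection{The exponent}
If $n=1<e$, then $Z=\FF$ and $b(\rho)=0$. The other cases are as follows.

\begin{proposition}\label{valueofb}
Let $n=e\ell^r$. Outside the dyadic case, $b(\rho)=b$ for all $r\geq0$. In the dyadic case, $b(\rho)$ equals $1$ for $r=0$, equals $2^\beta$ for $r=1$, and equals $2^\beta-1$ for $r\geq2$.
\end{proposition}
\proof
{\it The case $r=0$.} Here $Z_L=\FF$ for all proper $L$, so $J^1=0$ and $\fm=cZ$. The dimension of $Z$ is the number of classes of $\ell$-elements, which is $b+1$. So $Z=\FF[c]/(c^{b+1})$ and $b(\rho)=b$.

{\it Reduction to one Levi subgroup.} Let $r\geq1$ and $M=G_{n/\ell}^{\;\ell}$. We claim that
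\begin{equation}\label{onlyM}
\wt J=\Ind_M(\wt Z_M)\qquad\text{and}\qquad J^j=\Ind_M(F^j_M).
\end{equation}
Let $L$ be proper, and let $L'\subseteq L$ be a Levi subgroup carrying the cuspidal support of the simple head of $\Gamma_L$. The counit $\bi_{L'}^L\wt\Gamma_{L'}\to\wt\Gamma_L$ is then surjective. By Proposition~\ref{commute} and Lemma~\ref{transfers}, induction from $L'$ to $L$ maps $\wt Z_{L'}$ onto $\wt Z_L$ and $F^j_{L'}$ onto $F^j_L$. The block sizes of $L'$ belong to $\{1,e,e\ell,\dots,e\ell^{r-1}\}$. After arranging them in decreasing order we therefore have $L'\subseteq M$, and transitivity gives \eqref{onlyM}.

Let $c'$ be the element $c$ for the group $G_{n/\ell}$. Then $c|_M=c'\otimes\cdots\otimes c'$ lies in $F^\ell_M$.

{\it The case where \eqref{index} holds.} Put $\mu=\mu_n$, and let $k$ be the largest integer with $(\ell-1)k<\mu$. Thus
\begin{equation}\label{ineq}
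\ell k<\mu+k\qquad\text{and}\qquad\ell(k+1)\geq\mu+k+1 .
\end{equation}
We show that $b(\rho)=\mu+k$. This suffices by \eqref{mu}: outside the dyadic case $k=(\ell^{a-1}-1)/e$ and $\mu+k=b$, and in the dyadic case $k=\mu-1$.

By Proposition~\ref{defring} and \eqref{onlyM} we can write
\begin{equation}\label{relation}
c^\mu=\ell v+\Ind_M(z)
\end{equation}
with $v\in\wt Z$ a unit and $z\in\wt Z_M$. Evaluation at $s=1$ gives $0=\ell v(1)+[G:P_M]z(1)$. So $z$ is a unit, by \eqref{index}. In $Z$ we obtain
\[
c^{\mu+k+1}=\Ind_M\big(z\,c|_M^{k+1}\big)\in J^{\ell(k+1)}\subseteq J^{\mu+k+1},
\]
and thus $b(\rho)\leq\mu+k$.

Suppose now that $c^{\mu+k}\in J^{\mu+k}$. Then there is $y\in\wt Z_M$, with reduction in $F_M^{\mu+k}$, such that $c^{\mu+k}\equiv\Ind_M(y)$ modulo $\ell$. By \eqref{relation}, the element $\Ind_M(z\,c|_M^k-y)$ lies in $\wt J\cap\ell\wt Z$. This intersection is $\ell\wt J$, because $\wt R$ is torsion free. Hence there is $y'\in\wt Z_M$ such that
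\[
h=z\,c|_M^k-y-\ell y'\qquad\text{satisfies}\qquad\Ind_M(h)=0 .
\]
Let $A$ be the ring of functions on the irreducible classes of $G_{n/\ell}$ obtained by restriction from $\wt Z_{G_{n/\ell}}$. By Proposition~\ref{defring}~(i) it has the $\cO$-basis $1,c',\dots,c'^{\,\mu'-1}$, where $\mu'=\mu_{n/\ell}$, and $A/\ell A=\FF[c']/(c'^{\,\mu'})$. Note that $k<\mu\leq\mu'$.

Take irreducible classes $s_1,\dots,s_\ell$ of $G_{n/\ell}$ and put $s=s_1\oplus\cdots\oplus s_\ell$. The $s$-stable flags of type $M$ are the composition series of a semisimple module, and each ordering of the composition factors occurs equally often. So $\Ind_M(h)(s)=0$ means $\sum_{w\in\fS_\ell}h(s_{w(1)},\dots,s_{w(\ell)})=0$. In other words, the image $h'$ of $h$ in $A^{\otimes\ell}$ satisfies $\sum_wwh'=0$. The group $\fS_\ell$ permutes the monomial basis of $A^{\otimes\ell}$ and fixes the monomial $c'^{\,k}\otimes\cdots\otimes c'^{\,k}$. As $\cO$ has characteristic zero, the coefficient of this monomial in $h'$ vanishes.

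We compute the same coefficient modulo $\ell$. The term $z\,c|_M^k$ contributes the unit $z(1)$. By Proposition~\ref{cusplayers}, the $j$th step of the filtration for $G_{n/\ell}$ maps into the ideal $(c'^{\,j})$ of $A/\ell A$. So $y$ involves only monomials of total degree at least $\mu+k$. By \eqref{ineq} it contributes nothing. This contradiction proves $b(\rho)=\mu+k$.

{\it The dyadic case with $r=1$.} Here $Z_M=\FF[x_1,x_2]/(x_1^2,x_2^2)$ and $c|_M=x_1x_2$. So $J^j=0$ for $j\geq3$ and $cJ^1=0$. The space $J^1$ is spanned by $f=\Ind_M(x_1)$ and $c\Ind_M(1)$. From $\fm=cZ+J^1$ we get $cZ=c\,\FF[c]$, and then $Z=\FF[c]+\FF f$. The sum is direct, since by Lemma~\ref{HL} the restriction of $f$ to $M$ has linear term $x_1+x_2$. There are $3+\mu_2=2^\beta+2$ classes of $2$-elements, so $\FF[c]$ has dimension $2^\beta+1$. As $2^\beta\geq3$, it follows that $b(\rho)=2^\beta$.
\endproof

\section{Irreducible representations and symmetric groups}

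We return to the two cases of $G$. In this section we parametrise the irreducible objects of $\cB$ in a way which is adapted to the layer functors.

\subsection{Cuspidal representations}
In the $p$-adic case, the cuspidal irreducible objects of $\cB(G_d)$ are the representations $\rho=\ind_{E^\times K}^{G_d}\ov\rho$, where $\ov\rho\in\cB(\ov G_d)$ is cuspidal and simple, and a uniformiser $\varpi$ acts on it by some $z\in\FF^\times$, see \cite[III.3]{V96}. The $K_1$-invariants of $\rho$ are $\ov\rho$. We put $b(\rho)=b(\ov\rho)$ and $\sP_\rho=\sP_{\ov\rho}$. Since $\rho$ is the cokernel of $\varpi-z$ on $\ind_K^G\ov\rho$, Propositions~\ref{commute} and~\ref{cusplayers} give, in both cases,
\begin{equation}\label{Thetarho}
\Theta(\rho)\cong\rho\otimes\sP_\rho .
\end{equation}
We call $\rho$ {\it non-banal} if $e$ divides $d$. Then $b(\rho)\geq1$, and in the $p$-adic case $\rho$ is isomorphic to its twist by $|\det|$. The other cuspidal irreducible objects are characters of $G_1$. They exist only if $e>1$, and have $b(\rho)=0$.

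\subsection{Powers of a non-banal cuspidal representation}\label{secpowers}
Fix a non-banal $\rho\in\cB(G_d)$ and $m\geq1$. Let $M=G_d^{\,m}$, $\sigma=\rho^{\boxtimes m}$ and $\Sigma=\bi_M\sigma=\rho^{\times m}$.

In the finite case write $\bi_M=\FF Ge_P\otimes_{\FF M}-$ and let $s_i\in G$ be the permutation matrix interchanging the blocks $i$ and $i+1$. For any $G_d$-module $V$, the formula $ge_P\otimes v\mapsto ge_Ps_ie_P\otimes s_i(v)$ defines an endomorphism $T_i$ of $V^{\times m}$, where $s_i(v)$ is obtained by interchanging two tensor factors. It is natural in $V$ and satisfies
\begin{equation}\label{Ti}
T_i\circ\bi_M(y)=\bi_M(s_i(y))\circ T_i\qquad\text{for }y\in\End(V)^{\otimes m}.
\end{equation}
For $V=\rho$, a fixed scalar multiple of the $T_i$ gives standard generators identifying $\End(\Sigma)$ with the Hecke algebra of $\fS_m$ with parameter $q^d$, see \cite{James}, \cite{BDK}. Since $q^d=1$ in $\FF$, we obtain $\End(\Sigma)=\FF\fS_m$. The $p$-adic analogue is also well known, and we include the argument.

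\begin{lemma}\label{End}
In the $p$-adic case, the map $\End_G(\Sigma)\to\End_{\ov G}(\ov\Sigma)=\FF\fS_m$ is bijective.
\end{lemma}
\proof
It is injective by (F2). For surjectivity it is enough to lift the generators, so let $m=2$. The representation $\br_M\Sigma$ is an extension of $\sigma$ by itself, and by Frobenius reciprocity we have to show that it splits. Its invariants under $K_1\cap M$ form a semisimple $\ov M$-module by the Mackey formula. So it suffices to show that the centre of $M$ acts semisimply, or that $g=\operatorname{diag}(\varpi1_d,1_d)$ does.

Let $K'\subset K$ be the parahoric subgroup with reductive quotient $\ov M$, let $K_1'$ be its pro-$p$ radical, and let $e'$ be the averaging idempotent of $K'_1$. The invariants in question are identified with $\Sigma^{K'_1}$, and $g$ acts on this space as a multiple of $e'g$. We have $\Sigma^{K_1'}=A_1\oplus A_s$, where the summands are irreducible $\ov M$-modules and consist of the functions supported on $PK'$ and $Ps_1K'$ respectively.

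Write $g=s_1\Pi$. The element $\Pi$ normalises $K'$ and interchanges $A_1$ and $A_s$. Moreover $e's_1A_1=A_s=T_1A_1$. Since $T_1$ commutes with $\ov G$ and $T_1^2$ is a non-zero scalar, also $e's_1A_s=T_1^2A_1=A_1$. So $e'g$ preserves $A_1$ and $A_s$. It commutes with $\ov M$ and hence acts on each by a scalar.
\endproof

Thus $\fS_m$ acts on $\Sigma$ in both cases, and $\Hom_G(\Sigma,V)$ is an $\fS_m$-module for every $V$. For a finite dimensional $\FF\fS_m$-module $N$, let $\fS_m$ act diagonally on $\Sigma\otimes N$ and put $\Nm=\sum_{w\in\fS_m}w$. We define
\[
\Delta_\rho(N)=(\Sigma\otimes N)_{\fS_m}\qquad\text{and}\qquad\pi_\rho(N)=\Nm(\Sigma\otimes N).
\]
Both constructions commute with taking $K_1$-invariants, and $\Nm$ induces a surjection $\Delta_\rho(N)\to\pi_\rho(N)$.

\begin{lemma}\label{simples}
\begin{enumerate}[i.)]
\item The map $N\to\Hom_G(\Sigma,\pi_\rho(N))$, $v\mapsto\Nm(-\otimes v)$, is an isomorphism of $\fS_m$-modules.
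\item The kernel of $\Delta_\rho(N)\to\pi_\rho(N)$ is killed by $\br_M$.
\item The assignment $D\mapsto\pi_\rho(D)$ is a bijection from simple $\FF\fS_m$-modules to irreducible representations whose cuspidal support consists of $m$ copies of $\rho$.
\end{enumerate}
\end{lemma}
\proof
Consider first the finite case. The module $\br_M\Sigma$ is a direct sum of copies of $\sigma$. So on subquotients of sums of copies of $\Sigma$, the functor $H=\Hom_G(\Sigma,-)$ is exact and $\br_M\cong\sigma\otimes H$. Now $H(\Sigma\otimes N)=\FF\fS_m\otimes N$ is free for the diagonal action. Its coinvariants and its image under $\Nm$ are both identified with $N$, which gives (i) and (ii).

By adjunction, $\br_M$ kills no non-zero submodule or quotient of $\Sigma\otimes D$. The same then holds for $\pi_\rho(D)$, which is both a submodule and a quotient. Since $H(\pi_\rho(D))=D$ is simple, $\pi_\rho(D)$ is irreducible.

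In the $p$-adic case (i), (ii) and the irreducibility follow by taking $K_1$-invariants and using (F2).

Finally let $\pi$ be an irreducible quotient of $\Sigma$. A simple submodule $D\subseteq\Hom_G(\Sigma,\pi)$ gives a surjection $\Delta_\rho(D)\to\pi$. As $\br_M\pi\neq0$, it factors through $\pi_\rho(D)$ by (ii). The module $D$ is determined by $\pi$ because of (i).
\endproof

We let $\fS_m$ act on $\sP_\rho^{\otimes m}=\FF[t_1,\dots,t_m]/(t_i^{b(\rho)+1})$ by permuting the variables.

\begin{proposition}\label{equivariant}
There is a graded isomorphism $\Theta(\Sigma)\cong\Sigma\otimes\sP_\rho^{\otimes m}$ under which $\Theta(w)$ corresponds to $w\otimes w$ for all $w\in\fS_m$.
\end{proposition}
\proof
In the finite case consider the projective module $Q=\Gamma_{G_d}^{\times m}$ with its surjection onto $\Sigma$. For $\bn=(n_1,\dots,n_m)$ with sum $j$, put $c^\bn=\bi_M(c^{n_1}\otimes\cdots\otimes c^{n_m})$. By Propositions~\ref{commute} and~\ref{cusplayers}, the maps
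\[
Q\xrightarrow{\;c^\bn\;}\cI^jQ\longrightarrow\Theta_j(\Sigma)
\]
factor through $\Sigma$, and they combine to an isomorphism $\Sigma\otimes\sP_\rho^{\otimes m}\to\Theta(\Sigma)$, in which $t^\bn$ corresponds to $c^\bn$. The endomorphism $T_i$ of $\Sigma$ lifts to the endomorphism $T_i$ of $Q$, so $\Theta_j(T_i)$ is induced by the action of $T_i$ on $\cI^jQ$. By \eqref{Ti} we have $T_ic^\bn=c^{s_i(\bn)}T_i$, which is the claim.

In the $p$-adic case, $\Theta(\Sigma)$ is a finite direct sum of copies of $\Sigma$ by \eqref{Thetarho} and Proposition~\ref{commute}. On such sums the functor $V\mapsto\ov V$ is fully faithful, by Lemma~\ref{End}. Since it commutes with $\Theta$, the equivariant isomorphism for $\ov\Sigma$ lifts to one for $\Sigma$.
\endproof

\begin{corollary}\label{oneline}
For simple $\FF\fS_m$-modules $D$ and $D'$ there is a graded isomorphism
\[
\Hom_G\big(\Theta(\pi_\rho(D)),\pi_\rho(D')\big)\cong\Hom_{\fS_m}\big(\sP_\rho^{\otimes m}\otimes D,D'\big).
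\]
\end{corollary}
\proof
Let $C$ be the kernel of $\Delta_\rho(D)\to\pi_\rho(D)$. Then $\br_M\Theta(C)\cong\Theta(\br_MC)=0$, so $\Theta(C)$ has no non-zero map to $\pi_\rho(D')$. By right exactness of $\Theta$ we may therefore replace $\pi_\rho(D)$ by $\Delta_\rho(D)$. Right exactness and Proposition~\ref{equivariant} give $\Theta(\Delta_\rho(D))\cong\Delta_\rho(\sP_\rho^{\otimes m}\otimes D)$. Finally $\Hom_G(\Delta_\rho(N),\pi_\rho(D'))\cong\Hom_{\fS_m}(N,D')$ for every $N$, by Lemma~\ref{simples}~(i).
\endproof

\section{The main result: The Layer Theorem}

Let $G=G_n$. Every irreducible $\pi\in\cB$ is a quotient of some $\bi_M\sigma$ with $\sigma$ cuspidal and irreducible. The multiset of factors of $\sigma$ is unique and is the {\it cuspidal support} of $\pi$. Let $m_\rho$ be the multiplicity in it of a non-banal $\rho$.

Group the cuspidal representations into classes: each non-banal one forms a class by itself, and the others form one further class. Parabolic induction gives a bijection between irreducible representations and families of irreducible representations supported on the individual classes, see \cite[\S5]{MiSa} and \cite{V98} for the $p$-adic case and \cite{James}, \cite{BDK} for the finite case. With Lemma~\ref{simples} we can therefore write uniquely
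\begin{equation}\label{decomp}
\pi\cong\pi_0\times\prod_\rho\pi_\rho(D_\rho),
\end{equation}
where $\pi_0$ is irreducible with no non-banal member in its cuspidal support, and $D_\rho$ is a simple $\FF\fS_{m_\rho}$-module. For a second irreducible representation $\pi'$ we use the same notation with primes.

\begin{theorem}[Layer Theorem]\label{LayerTheorem}
Let $G$ be $\GL_n(E)$ or $\GL_n(\F_q)$, and let $\pi,\pi'\in\cB$ be irreducible. Then $\Hom_G(\cI^j\otimes_\cH\pi,\pi')=0$ for all $j$, unless $\pi_0\cong\pi'_0$ and $m_\rho=m'_\rho$ for all $\rho$. If these conditions hold, there is an isomorphism of graded vector spaces
\[
\bigoplus_{j\geq0}\Hom_G(\cI^j\otimes_\cH\pi,\pi')\;\cong\;\bigotimes_\rho\Hom_{\fS_{m_\rho}}\big(\sP_\rho^{\otimes m_\rho}\otimes D_\rho,\;D'_\rho\big).
\]
Here $\sP_\rho=\FF[t]/(t^{b(\rho)+1})$, where $b(\rho)=(\ell^a-1)/e$ outside the dyadic case, and $b(\rho)$ is given by Proposition~\ref{valueofb} in the dyadic case.
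\end{theorem}
\proof
Write \eqref{decomp} as $\pi=\bi_L\pi_L$. Choose $M\subseteq L$ and a cuspidal irreducible $\sigma$ such that $\pi_L$ is a quotient of $\bi_M^L\sigma$. By Proposition~\ref{commute} and \eqref{Thetarho}, the representation $\Theta(\pi_L)$ is a quotient of a finite sum of copies of $\bi_M^L\sigma$, and $\Theta(\pi)=\bi_L\Theta(\pi_L)$. So every irreducible quotient of $\Theta(\pi)$ has the same cuspidal support as $\pi$.

Assume that $\pi'$ has this cuspidal support. Then $\pi'=\bi_L\pi'_L$, with $\pi'_L$ a quotient of some $\bi^L_M\sigma'$, and
\[
\Hom_G(\Theta(\pi),\pi')=\Hom_L(\Theta(\pi_L),\br^-_L\bi_L\pi'_L).
\]
The unit of the adjunction embeds $\pi'_L$ into $\br^-_L\bi_L\pi'_L$. Its cokernel $C$ is a quotient of the cokernel of the unit for $\bi_M^L\sigma'$. By the geometric lemma, the composition factors of $\br_M^-C$ are among the conjugates $w\sigma'$, where $w$ permutes the blocks of $M$ and does not lie in $L$. Such a $w$ moves some block to a different factor of $L$, which belongs to a different class of cuspidal representations. Hence $w\sigma'\not\cong\sigma$. It follows that $\Hom_L(\bi_M^L\sigma,C)=0$, and therefore
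\[
\Hom_G(\Theta(\pi),\pi')=\Hom_L(\Theta(\pi_L),\pi'_L).
\]
By Proposition~\ref{commute}~(ii), the right hand side is a tensor product over the factors of $L$. The representation $\pi_0$ is a quotient of a product of characters which are killed by $\Theta_j$ for $j>0$. So $\Theta(\pi_0)=\pi_0$, and the first factor contributes $\Hom(\pi_0,\pi'_0)$. The other factors are given by Corollary~\ref{oneline}.
\endproof

\begin{corollary}\label{length}
For irreducible $\pi\in\cB$ we have $\cI^j\otimes_\cH\pi\neq0$ if and only if $j\leq\sum_\rho m_\rho\,b(\rho)$. Outside the dyadic case,
\[
\cB^j=\cB\quad\Longleftrightarrow\quad j>\frac{\ell^a-1}{e}\Big\lfloor\frac ne\Big\rfloor .
\]
In the dyadic case the bound is $2^\beta\lfloor n/2\rfloor$ for even $n$, and $2^\beta\lfloor n/2\rfloor+1$ for odd $n$.
\end{corollary}
\proof
The representation $\Theta_j(\pi)$ has finite length. The top degree component of $\sP_\rho^{\otimes m}$ is the trivial $\fS_m$-module, in degree $m\,b(\rho)$, and $\Theta_j(\pi)=0$ implies $\Theta_{j+1}(\pi)=0$. So the first claim follows from Theorem~\ref{LayerTheorem}.

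In the finite case, $\cI^j$ kills $\cB$ if and only if $\cI^j\otimes_\cH\pi=0$ for all simple $\pi\in\cB$. It remains to maximise $\sum m_\rho b(\rho)$. Outside the dyadic case one takes $\lfloor n/e\rfloor$ cuspidal factors of degree $e$. In the dyadic case one takes as many factors of degree two as possible. In the $p$-adic case $\ov{\cI^jV}=\cI^j\ov V$, so by (F2) and (F3) the filtrations for $G$ and $\ov G$ have the same length.
\endproof

\section{Extensions between irreducible representations}

In this section we determine the map $\omega$ in \eqref{fiveterm}. For irreducible $\pi,\pi'\in\cB$ put $\sN(\pi,\pi')=\Hom_G(\Theta_1\pi,\pi')$. The degree one part of $\sP_\rho^{\otimes m}$ is the permutation module induced from the stabiliser $\fS_{m-1}$ of $1$. By the Layer Theorem we therefore have
\begin{equation}\label{N}
\sN(\pi,\pi')\cong\bigoplus_\rho\Hom_{\fS_{m_\rho-1}}(D_\rho,D'_\rho),
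\end{equation}
where the sum runs over those $\rho$ for which $m_\rho=m'_\rho\geq1$ and all other factors in the decompositions \eqref{decomp} of $\pi$ and $\pi'$ agree.

\subsection{Construction of extensions}
We use the notation of Section~\ref{secpowers}.

\begin{lemma}\label{construction}
Assume that $q$ is not primitive, and let $D,D'$ be simple $\FF\fS_m$-modules. There is a linear map
\[
\Hom_{\fS_{m-1}}(D,D')\to\Ext^1_G(\pi_\rho(D),\pi_\rho(D')),\qquad\phi\mapsto X_\phi,
\]
such that $X_\phi\notin\cB^1$ whenever $\phi\neq0$.
\end{lemma}
\proof
In the finite case let $\hat\rho$ be the self-extension of $\rho$ corresponding to the $R$-module $\FF[c]/(c^2)$ from Proposition~\ref{defring}. In the $p$-adic case let $\hat\rho$ be its compact induction from $E^\times K$, with $\varpi$ acting by the same scalar as on $\rho$.

Let $\Nm'=\sum_{w\in\fS_{m-1}}w$ and
\[
V=\Nm'(\Sigma\otimes D)=\rho\times\pi_\rho(D|_{\fS_{m-1}}).
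\]
Then $Y=\hat\rho\times\pi_\rho(D|_{\fS_{m-1}})$ is a self-extension of $V$. We have $\pi_\rho(D)\subseteq V$, because $\Nm=\Nm'\circ\sum_{w\in\fS_{m-1}\backslash\fS_m}w$. Moreover $\sum_{w\in\fS_m/\fS_{m-1}}w\circ(1\otimes\phi)$ defines a map
\[
p_\phi\colon V\to\pi_\rho(D'),\qquad\Nm'(x\otimes v)\mapsto\Nm(x\otimes\phi(v)).
\]
Let $X_\phi$ be obtained from $Y$ by pulling back to $\pi_\rho(D)$ and pushing out along $p_\phi$. This construction commutes with taking $K_1$-invariants. By Lemma~\ref{B1} we may thus assume that we are in the finite case.

We identify $\Theta_1(\Sigma)$ with $\bigoplus_i\Sigma\otimes t_i$ as in Proposition~\ref{equivariant}. The surjection $Q\to\Sigma$ used there lifts to $\hat\rho\times\rho^{\times(m-1)}$. The composite of this lift with the endomorphism $c$ in position $i$ is zero for $i>1$. For $i=1$ it is the projection onto the submodule $\Sigma$. Hence $\omega(\hat\rho\times\rho^{\times(m-1)})$ sends $x\otimes t_i$ to $\delta_{i1}x$. By naturality, the map $\omega(Y)\circ\Theta_1(\Nm')$ sends $x\otimes t_i\otimes v$ to $\delta_{i1}\Nm'(x\otimes v)$. Using Proposition~\ref{equivariant} once more, we find that $\omega(X_\phi)\circ\Theta_1(\Nm)$ sends $x\otimes t_1\otimes v$ to
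\[
\sum_{w\in\fS_{m-1}\backslash\fS_m}\delta_{w(1),1}\;p_\phi\big(\Nm'(wx\otimes wv)\big)=\Nm(x\otimes\phi(v)).
\]
If $\phi(v)\neq0$, this is non-zero for some $x$ by Lemma~\ref{simples}~(i).
\endproof

\subsection{The Extension Theorem}

\begin{theorem}[Extension Theorem]\label{ExtTheorem}
Let $G$ be $\GL_n(E)$ or $\GL_n(\F_q)$, let $\pi,\pi'\in\cB$ be irreducible, and let $\sN(\pi,\pi')$ be as in \eqref{N}.
\begin{enumerate}[i.)]
\item If $q$ is not primitive, there is an exact sequence
\[
0\to\Ext^1_{\cB^1}(\pi,\pi')\to\Ext^1_G(\pi,\pi')\to\sN(\pi,\pi')\to0,
\]
and the map $\Ext^2_{\cB^1}(\pi,\pi')\to\Ext^2_G(\pi,\pi')$ is injective.
\item If $q$ is primitive, then $\Ext^1_{\cB^1}(\pi,\pi')=\Ext^1_G(\pi,\pi')$, and there is an exact sequence
\[
0\to\sN(\pi,\pi')\to\Ext^2_{\cB^1}(\pi,\pi')\to\Ext^2_G(\pi,\pi').
\]
\end{enumerate}
\end{theorem}
\proof
By \eqref{fiveterm} we have to show that $\omega$ is surjective in (i) and zero in (ii). We may assume $\sN(\pi,\pi')\neq0$. Then the two representations have the same cuspidal support, and we let $M\subseteq L$ be as in the proof of Theorem~\ref{LayerTheorem}.

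For (i), let $(\phi_\rho)$ be an element of the right hand side of \eqref{N}. For each $\rho$ in that sum, the external tensor product of $X_{\phi_\rho}$ with the other factors is an extension of $\pi_L$ by $\pi'_L$. Let $Y$ be the Baer sum of these extensions. Then $\bi_LY$ is an extension of $\pi$ by $\pi'$ which depends linearly on $(\phi_\rho)$.

Suppose that $\bi_LY\in\cB^1$. Then $\bi_L(\cI Y)=0$, so $Y\in\cB^1(L)$. The restriction of $Y$ to the factor of $L$ belonging to $\rho$ is a direct sum of copies of $X_{\phi_\rho}$. So $X_{\phi_\rho}\in\cB^1$, and $\phi_\rho=0$ by Lemma~\ref{construction}. The rank of $\omega$ is therefore at least $\dim\sN(\pi,\pi')$.

For (ii), suppose that $X$ is an extension with $\omega(X)\neq0$, that is, $\cI X=\pi'$. All composition factors of $\br_MX$ are cuspidal. In the finite case $\br_MX$ is then semisimple, because the rings $R$ attached to the factors of $M$ all equal $\FF$ by Proposition~\ref{defring}. In the $p$-adic case the same holds for $\ov{\br_MX}$. Either way $\br_MX\in\cB^1$, and so $\br_M\pi'=\cI\,\br_MX=0$. This contradicts the choice of $M$.
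\endproof

\subsection{Self-extensions}
If $D=D^\lambda$ is the simple $\FF\fS_m$-module attached to an $\ell$-regular partition $\lambda$, then $\dim\End_{\fS_{m-1}}(D)$ is the number $\nu(D)$ of normal nodes of $\lambda$, by Kleshchev's branching rule \cite[\S11.2]{Kle}. We put $\nu(D)=0$ for $m=0$. The precise form of the expectation in \cite{MS} is now as follows.

\begin{corollary}\label{expectation}
Assume that $q$ is not primitive.
\begin{enumerate}[i.)]
\item For irreducible $\pi\in\cB$ we have
\[
\dim\Ext^1_G(\pi,\pi)=\dim\Ext^1_{\cB^1}(\pi,\pi)+\sum_\rho\nu(D_\rho).
\]
In particular, $\pi$ has a self-extension outside $\cB^1$ if and only if its cuspidal support has a non-banal member.
\item If $e>1$, the Ext-quivers of $\cB$ and $\cB^1$ differ only by loops if and only if $n<2e$.
\end{enumerate}
\end{corollary}
\proof
Part (i) is the case $\pi=\pi'$ of Theorem~\ref{ExtTheorem}. If $n<2e$, then $\sum m_\rho\leq1$, and \eqref{N} vanishes unless $\pi\cong\pi'$. If $n\geq2e$, take $\rho$ of degree $e$ and $m_\rho=2$, and let $D_\rho$ and $D'_\rho$ be the trivial and the sign module. They are distinct, since $e>1$ forces $\ell$ to be odd, and \eqref{N} is one-dimensional for $\pi_0=\pi'_0$.
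\endproof

In the finite case $\cB^1$ is the module category of the $q$-Schur algebra \cite{Tak}. This algebra is quasi-hereditary, so its simple modules have no self-extensions.

\begin{corollary}\label{finiteself}
Let $\pi$ be a simple module in a unipotent block of $\FF\GL_n(\F_q)$. Then $\Ext^1(\pi,\pi)$ is zero if $q$ is primitive, and has dimension $\sum_\rho\nu(D_\rho)$ otherwise.
\end{corollary}

\begin{remark}
Every block of $\GL_n(\F_q)$ is Morita equivalent to a unipotent block of a product of groups $\GL_{n_i}(\F_{q^{d_i}})$, see \cite{BR}. The $p$-adic counterpart was recalled in the introduction. Together with the K\"unneth formula, Theorem~\ref{ExtTheorem} therefore applies to all blocks. For this it is important that we have allowed $e=1$, since $q^{d_i}$ may be congruent to $1$ modulo $\ell$ when $q$ is not.
\end{remark}

\section{The examples $\GL_2(\Q_5)$ and $\GL_4(\Q_{17})$ in characteristic $3$}

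Let $\ell=3$. For both $q=5$ and $q=17$ we have $e=2$, so by \cite{MS} the categories $\cB^1$ are described by the same quiver Schur algebras. The full blocks behave differently.

\subsection{The field $\Q_5$}
Here $a=1$ and $b=1$, and $q$ is primitive. For $G=\GL_2(\Q_5)$ we get $\cB^1\neq\cB^2=\cB$. The space $\sN(\pi,\pi')$ is one-dimensional if $\pi\cong\pi'$ is cuspidal, and zero otherwise. By Theorem~\ref{ExtTheorem}, the Ext-quiver computed for $\cB^1$ in \cite{MS} is also that of $\cB$, at the central character considered there. No loop is added at the cuspidal vertex. Instead, one relation at this vertex holds in $\cB^1$ but not in $\cB$.

\subsection{The field $\Q_{17}$}
Here $a=2$ and $b=4$, and $q$ is not primitive. For $\GL_2(\Q_{17})$ the filtration has length $5$, and each cuspidal vertex acquires one new loop.

For $\GL_4(\Q_{17})$ the filtration has length $9$. Let $\rho$ be a cuspidal representation in the unipotent block of $\GL_2(\Q_{17})$. Then $\rho\times\rho=\pi_+\oplus\pi_-$, where the summands correspond to the two characters of $\fS_2$. Splitting $\FF[t_1,t_2]/(t_1^5,t_2^5)$ into its symmetric and antisymmetric parts gives the Gaussian binomial coefficients
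\[
\sum_j\dim\Hom_G(\Theta_j\pi_\pm,\pi_\pm)\,u^j=\begin{bmatrix}6\\2\end{bmatrix}_u,\qquad
\sum_j\dim\Hom_G(\Theta_j\pi_\pm,\pi_\mp)\,u^j=u\begin{bmatrix}5\\2\end{bmatrix}_u .
\]
In both series the coefficient of $u$ is one. So each of $\pi_+$ and $\pi_-$ has one new self-extension, and there is one new extension between them in each direction.

\end{document}
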